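\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title[Local distribution of Rudin-Shapiro polynomials]{On the local distribution and the zeros of Rudin-Shapiro polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the normalized Rudin-Shapiro polynomials of length $N$ equidistribute in the disc along any arcs $I$ with $N|I|\to\infty$, with discrepancy $O((N|I|)^{-1/68})$. This extends Rodgers' solution of the conjectures of Saffari and Montgomery to the shortest possible arcs and gives it a power-saving error term. The proof rests on an explicit spectral gap, valid for all representations of $U(2)$ at once. As consequences we prove that asymptotically half of the zeros lie in the unit disc, and we find the asymptotic number of level crossings and the Mahler measure on short arcs, answering several questions of Erd\'elyi.
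\end{abstract}

\maketitle

\section{Introduction}

Starting from $P_0=Q_0=1$, the recursion
\begin{equation}\label{eq:RS}
P_{k+1}(z)=P_k(z)+z^{2^k}Q_k(z),\qquad Q_{k+1}(z)=P_k(z)-z^{2^k}Q_k(z)
\end{equation}
produces the Rudin-Shapiro polynomials \cite{Go,Sh,Ru}. Throughout, $k\ge1$ and $N=2^k$. Both polynomials have $N$ coefficients, each $\pm1$, and $|P_k|^2+|Q_k|^2=2N$ on the unit circle. Thus $P_k/\sqrt{2N}$ maps the circle into the closed unit disc $D$.

Let $\omega$ be a uniform random point of the circle. Saffari conjectured that $|P_k(\omega)|^2/2N$ becomes uniform on $[0,1]$ (see \cite{DoHa}), and Montgomery \cite{Mo} that $P_k(\omega)/\sqrt{2N}$ becomes uniform on $D$. Rodgers \cite{Ro} proved both conjectures. His theorems concern the whole circle and carry no error term, and to our knowledge neither restriction has since been removed. On subarcs there are order-of-magnitude results of Erd\'elyi. The $L^q$ means of $P_k$ have order $\sqrt N$ on arcs of length at least $32\pi/N$ \cite{Er5}, and the same holds for the Mahler measure on arcs of length at least $(\log N)^{3/2}N^{-1/2}$ \cite{Er1}.

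For an arc $I$, let $|I|=\Pb(\omega\in I)$, and let $\Pb_I$ and $\E_I$ denote probability and expectation conditional on $\omega\in I$. All implied constants in this paper are absolute. Our main result is the following.

\begin{thm}[Local equidistribution with a power saving]\label{thm:main}
For every arc $I$, every convex set $E\subseteq D$, and all $0\le\alpha<\beta\le1$,
\begin{align}
\Pb_I\Big(\frac{P_k(\omega)}{\sqrt{2N}}\in E\Big)&=\frac{\operatorname{area}(E)}{\pi}+O\big((N|I|)^{-1/68}\big),\label{eq:mont}\\
\Pb_I\Big(\frac{|P_k(\omega)|^2}{2N}\in[\alpha,\beta]\Big)&=\beta-\alpha+O\big((N|I|)^{-1/51}\big).\label{eq:saff}
\end{align}
\end{thm}

The range $N|I|\to\infty$ cannot be enlarged, and the error in \eqref{eq:mont} is of the right form apart from the value of the exponent; see Section \ref{sec:remark}. On the whole circle, Saffari's conjecture even holds in total variation.

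\begin{thm}[Arbitrary sets]\label{thm:tv}
For every Borel set $B\subseteq[0,1]$, of Lebesgue measure $|B|$,
$$\Pb\big(|P_k(\omega)|^2/2N\in B\big)=|B|+O(N^{-1/204}).$$
\end{thm}

We give three applications. Erd\'elyi \cite{Er3} deduced from Rodgers' theorem that $P_k$ has $o(N)$ zeros on the circle. He asked whether a positive proportion of the zeros lie inside it, and whether the proportion tends to one half (\cite[Problems 2.10--2.12]{Er3}, \cite[Problems 5.2 and 5.3]{Er5}).

\begin{thm}[Zeros]\label{thm:zeros}
Counted with multiplicity, each of $P_k$ and $Q_k$ has $N/2+O(N^{1-1/207})$ zeros in $|z|<1$, and $O(N^{1-1/207})$ zeros on $|z|=1$.
\end{thm}

Next let $\mathcal N_k(\eta)$ be the number of distinct points of the circle at which $|P_k|^2=(1+\eta)N$. Upper and lower bounds for it were obtained in \cite{Er3,Er4}, for example $\mathcal N_k(0)\ge N/4+1$. We obtain an asymptotic formula.

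\begin{thm}[Level crossings]\label{thm:cross}
There is a constant $\kappa\in[1,2/\sqrt3]$ such that, for $|\eta|\le1$,
$$\mathcal N_k(\eta)=\kappa\sqrt{1-\eta^2}\,N+O(N^{1-1/345}).$$
\end{thm}

\begin{thm}[Mahler measure]\label{thm:mahler}
For $|\eta|\le1$ and every arc with $N|I|\ge1$,
$$\E_I\log\Big|\frac{|P_k(\omega)|^2}{N}-1-\eta\Big|=\frac12\int_{-1}^1\log|t-\eta|\,dt+O\big((N|I|)^{-1/52}\big).$$
\end{thm}

The case $\eta=-1$ shows that the Mahler measure of $P_k$ on $I$ is $\gg\sqrt N$ whenever $N|I|\ge1$, which answers \cite[Problem 5.4]{Er5}. It also shows that this measure is asymptotic to $\sqrt{2N/e}$ when $N|I|\to\infty$, as Erd\'elyi \cite{Er2} proved for the whole circle. The case $\eta=0$ shows that $|P_k|^2-N$ has Mahler measure asymptotic to $N/e$, which answers \cite[Problem 5.5]{Er5}.

Following Rodgers, we study a product of matrices. It costs nothing to allow arbitrary complex numbers $\epsilon_0,\epsilon_1,\dots$ of modulus one, and we put
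$$G(z)=\frac1{\sqrt2}\begin{pmatrix}1&z\\1&-z\end{pmatrix},\qquad U_k(z)=G(\epsilon_{k-1}z^{2^{k-1}})\cdots G(\epsilon_1z^2)\,G(\epsilon_0z).$$
When every $\epsilon_j=1$, the recursion \eqref{eq:RS} says that
\begin{equation}\label{eq:link}
\frac1{\sqrt{2N}}\begin{pmatrix}P_k(z)\\Q_k(z)\end{pmatrix}=U_k(z)u_0,\qquad u_0=\frac1{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix}.
\end{equation}

\begin{thm}[Uniform equidistribution in $U(2)$]\label{thm:U2}
For every nontrivial irreducible unitary representation $\pi$ of $U(2)$, every arc $I$ and every sequence $(\epsilon_j)$, we have in operator norm
$$\big\|\E_I\,\pi(U_k(\omega))\big\|\ll(N|I|)^{-1/34}.$$
\end{thm}

Theorem \ref{thm:main} is deduced from this alone. It therefore holds, with the same constants, when $z^{2^k}$ in \eqref{eq:RS} is replaced by $\epsilon_kz^{2^k}$.

The essential feature of Theorem \ref{thm:U2} is that nothing depends on $\pi$. The transfer operator that we use, and its splitting into even and odd parts, come from \cite{Ro}. There it is shown for each representation separately that no eigenvalue has modulus one, which gives no control of the gap as the representation varies. We instead compare the mass lost at each step with the Casimir operator.

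Gaps that are uniform in the representation go back to Dolgopyat's work \cite{Do} on compact group extensions of expanding maps; see also Arnoldi \cite{Ar} for $SU(2)$ and Winter \cite{Wi} for frame flows. From that circle of ideas comes the guiding principle that no vector of a nontrivial irreducible representation is nearly annihilated by the whole Lie algebra. One would expect those methods to give some unspecified power saving here, once their non-integrability hypotheses were verified. Our argument does not use their results. It relies on a symmetry of $G$, and this is what makes it short and explicit.

\section{Equidistribution in $U(2)$: a proof of Theorem \ref{thm:U2}}\label{sec:gap}

We first recall the representation theory that we need (see \cite{Fa}). The irreducible representations of $U(2)$ are $\pi=\det^{\mu-\ell}\otimes\operatorname{Sym}^{2\ell}$, where $\ell\in\{0,\frac12,1,\dots\}$ and $\mu-\ell\in\mathbb Z$. Let
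$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
and let $X,Y,Z$ be the images of $\sigma_1/2,\sigma_2/2,\sigma_3/2$ under the complexified differential of $\pi$. They are Hermitian and satisfy the Casimir identity
\begin{equation}\label{eq:cas}
X^2+Y^2+Z^2=L^2,\qquad L:=\sqrt{\ell(\ell+1)}.
\end{equation}
We have $\pi(G(z))=\pi(G(1))z^{\mu-Z}$, and the eigenvalues of $\mu-Z$ are the integers in $[\mu-\ell,\mu+\ell]$. A computation with $2\times2$ matrices shows that for $g=G(e^{it})$,
\begin{equation}\label{eq:conj}
\pi(g)Z\pi(g)^{-1}=X,\qquad\pi(g)X\pi(g)^{-1}=Z\cos t-Y\sin t.
\end{equation}
The unitary involution $\pi(\sigma_3)$ commutes with $Z$ and anticommutes with $X$ and $Y$.

Consider trigonometric polynomials $f$ on the circle with values in the space of $\pi$, with norm $\|f\|^2=\E|f(\omega)|^2$. Define
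$$V_jf(z)=\pi(G(\epsilon_jz))^{-1}f(z^2),\qquad S_jf(\zeta)=\frac12\sum_{z^2=\zeta}\pi(G(\epsilon_jz))f(z),$$
$$Rf(z)=\pi(\sigma_3)f(-z),\qquad\partial f=z\frac{df}{dz}-\mu f.$$
Each $V_j$ is an isometry, and by induction
\begin{equation}\label{eq:iter}
S_{m-1}\cdots S_0f(\zeta)=2^{-m}\sum_{z^{2^m}=\zeta}\pi(U_m(z))f(z).
\end{equation}
Call $f$ \emph{even} if $Rf=f$ and \emph{odd} if $Rf=-f$. These two classes are orthogonal. They are preserved by $\partial$ and $Z$, and exchanged by $X$ and $Y$. Since $G(-z)=G(z)\sigma_3$, the function $V_jS_jf=\frac12(f+Rf)$ is the even part of $f$. Finally, \eqref{eq:conj} and differentiation give
\begin{equation}\label{eq:inter}
ZV_j=V_jX,\qquad\partial V_j=ZV_j+2V_j\partial=V_j(2\partial+X).
\end{equation}

\begin{prop}\label{prop:gap}
If $\ell\ge1/2$, then for every $n\ge0$ and every $f$,
$$\|S_{n-1}\cdots S_0f\|\ll2^{-n/34}\big(\|f\|+L^{-1}\|\partial f\|\big).$$
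\end{prop}

Each step discards the odd part of a function and preserves the norm of the even part. The next lemma shows that, on average over many steps, the odd parts control the action of $X$, $Y$ and $Z$ on the even parts. Put $\lambda=25/24$.

\begin{lem}\label{lem:three}
Let $f=a+b$ with $a$ even and $b$ odd, and let $\tilde a=V_jf$. Then
\begin{align}
\lambda\|\partial a\|^2+\tfrac59\|Xa\|^2&\le\|\partial\tilde a\|^2+\tfrac{17}{12}\|Xb\|^2,\label{eq:X}\\
\|Z\tilde a\|^2&=\|Xa\|^2+\|Xb\|^2,\label{eq:Z}\\
\|Ya\|^2&\le\tfrac{18}5\|X\tilde a\|^2+\tfrac94\big(\|Za\|^2+\|Yb\|^2\big).\label{eq:Y}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:inter} we have $\|Z\tilde a\|=\|Xf\|$. Since $Xa$ is odd and $Xb$ is even, \eqref{eq:Z} follows. In the same way,
\begin{align*}
\|\partial\tilde a\|^2&=\|2\partial a+Xb\|^2+\|2\partial b+Xa\|^2\\
&=4\|\partial a\|^2+4\|\partial b\|^2+\|Xa\|^2+\|Xb\|^2+8c.
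\end{align*}
Here $c=\operatorname{Re}\langle\partial a,Xb\rangle=\operatorname{Re}\langle Xa,\partial b\rangle$, the two expressions being equal because $\partial$ and $X$ are symmetric and commute. Using each expression once, together with $\frac{71}{24}\cdot\frac{29}{12}>\frac{64}9$, we get
$$\tfrac{16}3|c|\le\tfrac{71}{24}\|\partial a\|^2+\tfrac{29}{12}\|Xb\|^2,\qquad\tfrac83|c|\le4\|\partial b\|^2+\tfrac49\|Xa\|^2.$$
Adding these and substituting proves \eqref{eq:X}.

For \eqref{eq:Y}, write $\epsilon_jz=e^{it}$ and set
$$g_1(z)=\pi(G(\epsilon_jz))X\tilde a(z),\qquad g_2(z)=\pi(\sigma_3)g_1(iz).$$
Both functions have norm $\|X\tilde a\|$. By \eqref{eq:conj}, with $a$ and $b$ evaluated at $z^2$,
$$g_1=(Z\cos t-Y\sin t)(a+b),\qquad g_2=(Y\cos t-Z\sin t)(a-b).$$
Hence
$$Ya=(g_2\cos t-g_1\sin t)+(Za\sin2t+Yb\cos2t).$$
Pointwise, the first bracket has squared length at most $|g_1|^2+|g_2|^2$, and the second at most $|Za|^2+|Yb|^2$. Now apply $(A+B)^2\le\frac95A^2+\frac94B^2$ and integrate.
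\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Normalize so that $\|f\|+L^{-1}\|\partial f\|=1$. Put $f_0=f$ and $f_{j+1}=S_jf_j$, and let $a_j$ and $b_j$ be the even and odd parts of $f_j$. For $j\ge1$ we have $a_{j-1}=V_{j-1}f_j$. So Lemma \ref{lem:three} applies to $(\tilde a,a,b)=(a_{j-1},a_j,b_j)$, and
\begin{equation}\label{eq:loss}
\|a_{j-1}\|^2=\|f_j\|^2=\|a_j\|^2+\|b_j\|^2.
\end{equation}
Note also that $\|\partial a_0\|\le L$ and $\|Xa_0\|\le L$.

Fix $n\ge1$. Write $[a]=\sum_{j=1}^n\lambda^j\|a_j\|^2$ and $[Xa]=\sum_{j=1}^n\lambda^j\|Xa_j\|^2$, and use the same notation for the other sequences. Summing the three parts of the lemma with weights $\lambda^j$ gives
\begin{align*}
[Xa]&\le\tfrac{51}{20}[Xb]+O(L^2),\\
[Za]&\le\lambda^{-1}\big([Xa]+[Xb]\big)+\lambda^nL^2\|a_n\|^2,\\
[Ya]&\le\tfrac{18}5\lambda[Xa]+\tfrac94\big([Za]+[Yb]\big)+O(L^2).
\end{align*}
In the first line the terms containing $\partial$ have telescoped to $\lambda\|\partial a_0\|^2-\lambda^{n+1}\|\partial a_n\|^2$. In the second, the term $j=n$ has been bounded trivially. By \eqref{eq:cas} and the last two lines,
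$$L^2[a]\le7.87\,[Xa]+3.12\,[Xb]+2.25\,[Yb]+3.25\,\lambda^nL^2\|a_n\|^2+O(L^2).$$
Now $7.87\cdot\frac{51}{20}+3.12<24$, and $[Xb]+[Yb]\le L^2[b]$ by \eqref{eq:cas}. So the first line yields
$$[a]\le24[b]+3.25\,\lambda^n\|a_n\|^2+O(1).$$
On the other hand, summing \eqref{eq:loss} with the same weights gives the identity
$$24[b]=[a]+25\|a_0\|^2-25\lambda^n\|a_n\|^2.$$
The sums $[a]$ cancel, leaving $\lambda^n\|a_n\|^2\ll1$. Since $\|f_{n+1}\|=\|a_n\|$ and $\lambda^{17}>2$, the proposition follows.
\end{proof}

To localize, we first insert a polynomial weight.

\begin{lem}\label{lem:weight}
Let $\pi$ be nontrivial and irreducible, let $0\le m\le k$, and let $\psi$ be a scalar trigonometric polynomial of degree at most $2^m$. Then
$$\big\|\E\,\psi(\omega)\pi(U_k(\omega))\big\|\ll2^{-(k-m)/34}\,\E|\psi(\omega)|.$$
\end{lem}

\begin{proof}
For each $n$, the exponents of $z$ occurring in $\pi(U_n(z))$ lie in the interval $(2^n-1)[\mu-\ell,\mu+\ell]$. Suppose first that $|\mu|>\ell$. Then $\mu\pm\ell$ are nonzero integers of the same sign, so the expectation vanishes for $m\le k-2$. For $m\ge k-1$ the bound is trivial.

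Now suppose $|\mu|\le\ell$. Then $\ell\ge1/2$, since $\pi$ is nontrivial. For a unit vector $\xi$, put $f=S_{m-1}\cdots S_0(\psi\xi)$. Use \eqref{eq:iter}, compare a Riemann sum with its integral, and apply Bernstein's inequality in $L^1$. This gives
$$|f(\zeta)|\le2^{-m}\sum_{z^{2^m}=\zeta}|\psi(z)|\le\E|\psi|+2^{-m}\int_0^{2\pi}\Big|\frac d{d\theta}\psi(e^{i\theta})\Big|\,d\theta\le(1+2\pi)\E|\psi|.$$
By \eqref{eq:iter} again, $f$ has degree at most $1+2\ell$, so $\|\partial f\|\ll L\|f\|$. Since
$$\E\,\psi(\omega)\pi(U_k(\omega))\xi=\E\,(S_{k-1}\cdots S_mf)(\omega),$$
it remains to apply Proposition \ref{prop:gap} to the sequence $\epsilon_m,\epsilon_{m+1},\dots$.
\end{proof}

We can now prove Theorem \ref{thm:U2}. We may assume $N|I|\ge1$, and choose $0\le m_0\le k$ with $2^{-m_0}\le|I|<2^{1-m_0}$. By Jackson's theorem in $L^1$, there are trigonometric polynomials $\psi_m$ of degree at most $2^m$ with $\E|1_I-\psi_m|\ll2^{-m}$. Write
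$$1_I=\psi_{m_0}+\sum_{m_0<m\le k}(\psi_m-\psi_{m-1})+(1_I-\psi_k).$$
Estimating the last term trivially and the others by Lemma \ref{lem:weight}, we obtain
$$\big\|\E\,1_I(\omega)\pi(U_k(\omega))\big\|\ll\sum_{m_0\le m\le k}2^{-m}2^{-(k-m)/34}\ll|I|\,(N|I|)^{-1/34}.$$
This is Theorem \ref{thm:U2}.

\section{From representations to sets: a proof of Theorem \ref{thm:main}}

The group $U(2)$ acts transitively by rotations on $S^3\subset\mathbb C^2$. It also acts transitively on $S^2\subset\mathbb R^3$, through the rotations $\rho(g)$ defined by $g(y\cdot\sigma)g^{-1}=(\rho(g)y)\cdot\sigma$, where $y\cdot\sigma=\sum y_i\sigma_i$. The Hopf map
$$\mathfrak h(u)=\big(2\operatorname{Re}\bar u_1u_2,\ 2\operatorname{Im}\bar u_1u_2,\ |u_1|^2-|u_2|^2\big)$$
satisfies $\mathfrak h(u)\cdot\sigma=2uu^*-1$ for $u\in S^3$, and so intertwines the two actions. We give each sphere its invariant probability measure, written $\operatorname{vol}$ or $dy$.

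\begin{lem}\label{lem:sphere}
Let $g$ be a random element of $U(2)$ with $\|\E\pi(g)\|\le\varepsilon$ for all nontrivial irreducible $\pi$. Let $d\in\{2,3\}$, and let $F\subseteq S^d$ be a Borel set such that, for every $h>0$, the $h$-neighborhood of its boundary has volume $O(h)$. Then for each $y_0\in S^d$,
$$\Pb(gy_0\in F)=\operatorname{vol}(F)+O(\varepsilon^{2/(d+1)}).$$
\end{lem}

\begin{proof}
We may assume $\varepsilon\le1$. Let $Tf(y)=\E f(gy)$. Decomposing into irreducibles shows that $T$ has norm at most $\varepsilon$ on the functions of mean zero in $L^2(S^d)$.

Let $M_j$ be the operator that averages over balls of radius $2^{-j}$. These operators preserve means and commute with $T$. They also commute with each other, because they act by scalars on each space of spherical harmonics. By Cauchy-Schwarz, $\sup|M_jf|\ll2^{jd/2}\|f\|_2$.

Let $h=2^{-n}$, and let $f$ be the indicator of the open $2h$-neighborhood of $F$. Then $M_n^2f\ge1_F$, and the mean $\bar f$ of $f$ is $\operatorname{vol}(F)+O(h)$. For $j<n$, the function $(M_{j+1}-M_j)f$ is bounded by $1$, has mean zero, and vanishes farther than $3\cdot2^{-j}$ from the boundary of $F$. Its $L^2$ norm is therefore $O(2^{-j/2})$. Consequently
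$$TM_n^2f-\bar f=M_0^2T(f-\bar f)+\sum_{j<n}(M_{j+1}+M_j)T(M_{j+1}-M_j)f$$
is everywhere $O(\varepsilon h^{-(d-1)/2})$. Evaluating at $y_0$ and taking $h\asymp\varepsilon^{2/(d+1)}$ gives the upper bound. The lower bound follows by passing to the complement of $F$.
\end{proof}

Apply the lemma to $g=U_k(\omega)$ under $\Pb_I$. By Theorem \ref{thm:U2} we may take $\varepsilon\ll(N|I|)^{-1/34}$.

The map $u\mapsto u_1$ is Lipschitz and carries the measure on $S^3$ to normalized area on $D$. For convex $E\subseteq D$ and $h\le1$, the $h$-neighborhood of the boundary of $E$ has area $O(h)$. So we may take $F=\{u\in S^3:u_1\in E\}$ and $y_0=u_0$, and \eqref{eq:link} gives \eqref{eq:mont}.

On $S^2$ the coordinate $y_3$ is uniform on $[-1,1]$. Taking $F=\{y:(1+y_3)/2\in[\alpha,\beta]\}$ and $y_0=\mathfrak h(u_0)$ gives \eqref{eq:saff}.

\section{Independence of position and velocity: a proof of Theorem \ref{thm:tv}}

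From now on every $\epsilon_j=1$, and we write $S$ for $S_j$. Define
$$s_j(z)=\mathfrak h(U_j(z)u_0),\qquad W_k(z)=\sum_{j=0}^{k-1}2^{-j-1}s_j\big(z^{2^{k-j}}\big).$$
Thus $s_0=(1,0,0)$, and for $1\le r\le k$,
\begin{equation}\label{eq:trunc}
\big|W_k(z)-W_r(z^{2^{k-r}})\big|\le2^{-r}.
\end{equation}
With $k$ fixed and $\omega=e^{i\theta}$, we abbreviate $x=s_k(\omega)$ and $v=W_k(\omega)$. A prime denotes $d/d\theta$. The coordinate
$$x_3=|P_k(\omega)|^2/N-1$$
is a nonconstant trigonometric polynomial of degree less than $N$, bounded by $1$. By Bernstein's inequality, $|x_3'|\le N$ and $|x_3''|\le N^2$.

The vector $v$ is the angular velocity of $x$, up to a factor $N$. Indeed, the derivative of the factor $G(\omega^{2^j})$ is $G(\omega^{2^j})\,i2^{j-1}(1-\sigma_3)$. Since the first column of $G$ is $u_0$, conjugation by $G(\omega^{2^{k-1}})\cdots G(\omega^{2^j})$ takes $\sigma_3$ to $s_{k-1-j}(\omega^{2^{j+1}})\cdot\sigma$. Summing over $j$,
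\begin{equation}\label{eq:der}
U_k'=\tfrac i2\big(N-1-N\,v\cdot\sigma\big)U_k,\qquad x'=N\,v\times x,\qquad x_3'=N(v_1x_2-v_2x_1).
\end{equation}

For $j\ge1$, the polynomials $P_j$ and $Q_j$ are orthogonal and have equal norms, so $\E s_j(\omega)=0$. The first coordinate of $s_1$ vanishes identically. For $i<j$ we have $s_j(z)\cdot s_i(z^{2^{j-i}})=s_{j-i}(z)\cdot s_0$, so the terms of $W_k$ are orthogonal in $L^2$. These facts give
\begin{equation}\label{eq:v}
|v|\le1,\qquad v_1\ge\tfrac14,\qquad\E v=(\tfrac12,0,0),\qquad\E|v|^2\le\tfrac13.
\end{equation}

Although $v$ oscillates as quickly as $x$, the two become independent.

\begin{lem}\label{lem:indep}
Let $\Phi$ be a real function on $\{|v|\le1\}\times S^2$ whose supremum norm and Lipschitz constant are at most $K$. Then
$$\E\,\Phi(v,x)=\E\int_{S^2}\Phi(v,y)\,dy+O(KN^{-1/69}).$$
\end{lem}

\begin{proof}
Let $r=\lceil k/69\rceil$, $n=k-r$ and $\zeta=\omega^{2^n}$. Put
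$$\Psi_\zeta(y)=\Phi\big(W_r(\zeta),\rho(U_r(\zeta))y\big).$$
Since $x=\rho(U_r(\zeta))s_n(\omega)$, it follows from \eqref{eq:trunc} that
$$\Phi(v,x)=\Psi_\zeta(s_n(\omega))+O(K2^{-r}),\qquad\int\Psi_\zeta\,dy=\int\Phi(v,y)\,dy+O(K2^{-r}).$$

Let $\Pi(g)\phi=\phi\circ\rho(g)^{-1}$ be the representation of $U(2)$ on $L^2(S^2)$. Take for $\phi$ the indicator of the ball of radius $h\le1$ about $s_0$, scaled to have mean $1$. Then $\|\phi\|_2\ll1/h$, and
$$\Psi_\zeta(s_n(\omega))=\int\Psi_\zeta\,dy+\big\langle\Psi_\zeta,\Pi(U_n(\omega))(\phi-1)\big\rangle+O(Kh).$$
By \eqref{eq:iter}, the inner product has expectation $\E\langle\Psi_\zeta,(S^n(\phi-1))(\zeta)\rangle$. Here $S$ is formed with $\Pi$, and $\phi-1$ is regarded as a constant function on the circle.

The irreducible constituents of $\Pi$ orthogonal to $1$ have $\ell\ge1$ and $\mu=0$, so on each of them $\partial$ annihilates constant functions. Applying Proposition \ref{prop:gap} to each and summing squares gives $\|S^n(\phi-1)\|\ll2^{-n/34}/h$. The total error is thus $O(K(2^{-r}+h+2^{-n/34}/h))$, and we take $h=2^{-n/68}$.
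\end{proof}

We turn to Theorem \ref{thm:tv}. Rescaling, we must show that $\Pb(x_3\in B)=|B|/2+O(h)$ for Borel $B\subseteq[-1,1]$, where $h=N^{-1/204}$.

Let $\chi$ be the even function that is $0$ on $[0,h]$, is $1$ on $[2h,\infty)$, and is linear in between. Since $v_1\ge1/4$, the set $\{y\in S^2:|v_1y_2-v_2y_1|\le2h\}$ has volume $O(h)$. So \eqref{eq:der} and Lemma \ref{lem:indep} give
\begin{equation}\label{eq:slow}
\E\big(1-\chi(x_3'/N)\big)\ll h+h^{-1}N^{-1/69}\ll h.
\end{equation}

Put $\tau=h^3$ and
$$q(t)=\frac1\tau\int_0^\tau1_B(t-u)\,du,\qquad g(t)=\frac1\tau\int_0^\tau\int_{t-u}^t1_B(w)\,dw\,du.$$
The function $q$ has Lipschitz constant at most $1/\tau$. By \eqref{eq:saff} and partial integration,
$$\E q(x_3)=|B|/2+O(\tau+\tau^{-1}N^{-1/51})=|B|/2+O(h).$$
The function $g$ is Lipschitz, is bounded by $\tau$, and has derivative $1_B-q$ almost everywhere. Integrating by parts in $\theta$,
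$$\E\,\chi(x_3'/N)\,(1_B-q)(x_3)=-\E\Big[\Big(\frac{\chi(x_3'/N)}{x_3'}\Big)'g(x_3)\Big]\ll\tau h^{-2}=h,$$
because $\chi(u)/u$ has Lipschitz constant $O(h^{-2})$ and $|x_3''|\le N^2$. By \eqref{eq:slow}, removing the factor $\chi$ on the left costs $O(h)$. This proves the theorem.

\section{Zeros and crossings: proofs of Theorems \ref{thm:zeros}, \ref{thm:cross} and \ref{thm:mahler}}

Divide $[0,2\pi)$ into $N$ equal intervals, which we call \emph{cells}. As in \cite{Er2,Er3}, we supplement equidistribution with a bound on how degenerate our functions can be on a single cell.

We use Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti}. It states that if $f$ is holomorphic and $|f/f(\theta_0)|<e^M$ on $|\theta-\theta_0|\le r$, with $M>1$, then
$$\frac{f'}f(\theta)=\sum_\nu\frac1{\theta-\theta_\nu}+O(M/r)\qquad\text{for }|\theta-\theta_0|\le r/4,$$
where $\theta_\nu$ runs over the zeros of $f$ in $|\theta-\theta_0|\le r/2$.

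\begin{lem}\label{lem:cell}
Let $f(\theta)$ be one of $P_k(e^{i\theta})/\sqrt{2N}$, $x_3'/N$, or $x_3-\eta$ with $|\eta|\le1$. There is an absolute constant $c\in(0,1]$ such that on every cell $J$:
\begin{enumerate}
\item[a)] $f$ has $O(1)$ zeros, counted with multiplicity;
\item[b)] $\int_J|\operatorname{Im}(f'/f)|\,d\theta\ll1$;
\item[c)] for every $t>0$, the set where $|f|\le t$ has measure $O(t^c/N)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:saff}, there is an absolute constant $A\ge2\pi$ such that, for large $k$, the function $x_3$ takes values above $1/2$ and values below $-1/2$ on every interval of length $A/N$. Choose such an interval containing $J$. In all three cases it contains a point $\theta_0$ with $|f(\theta_0)|\gg1$; for $x_3'/N$ we use the mean value theorem. For the finitely many remaining $k$, the same conclusion holds after enlarging $A$, because $x_3$ is nonconstant.

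The maximum principle gives $|f(\theta)|\le2e^{N|\operatorname{Im}\theta|}$ for complex $\theta$. So Landau's lemma applies with $r=4A/N$ and $M\ll1$, and by Jensen's formula there are $O(1)$ points $\theta_\nu$. This proves a). It also proves b), since $\int_{\mathbb R}|\operatorname{Im}(\theta-\theta_\nu)^{-1}|\,d\theta\le\pi$.

Finally, $f/\prod(\theta-\theta_\nu)$ has logarithmic derivative $O(N)$ for $|\theta-\theta_0|\le r/4$. Integrating from $\theta_0$ shows that $|f(\theta)|\gg\prod_\nu N|\theta-\theta_\nu|$ on $J$. Hence, for small $t$, the inequality $|f(\theta)|\le t$ forces $N|\theta-\theta_\nu|\ll t^c$ for some $\nu$. This proves c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Since $Q_k(z)=\pm z^{N-1}P_k(-1/z)$, it is enough to treat $P_k$. Let $P_k$ have $n_-$ zeros inside the circle and $n_0$ on it, and put $f=P_k(e^{i\theta})/\sqrt{2N}$. The mean of $\operatorname{Re}(\omega/(\omega-z_0))$ is $1$, $\frac12$ or $0$ according as $z_0$ is inside, on or outside the circle. Hence
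$$n_-+\tfrac12n_0=\E\operatorname{Im}(f'/f).$$
By \eqref{eq:link}, \eqref{eq:der} and the identity $Q_k/P_k=(x_1+ix_2)/(1+x_3)$,
\begin{equation}\label{eq:arg}
\operatorname{Im}\frac{f'}f=\frac{N-1}2-\frac N2v_3-\frac N2\cdot\frac{v_1x_1+v_2x_2}{1+x_3}.
\end{equation}

Let $h=N^{-1/207}$, and call a cell \emph{bad} if $|f|\le h$ somewhere on it. Since $|f'|\le N$, a bad cell contains an interval of length $h/N$ on which $|f|\le2h$. By \eqref{eq:saff}, the number of bad cells is
$$\ll\frac Nh\big(h^2+N^{-1/51}\big)\ll Nh.$$
Part a) of Lemma \ref{lem:cell} now gives $n_0\ll Nh$.

Let $\chi(t)$ be $0$ when $1+t\le h^2$, be $1$ when $1+t\ge2h^2$, and be linear in between. As $1+x_3=2|f|^2$, the function $1-\chi(x_3)$ is supported on the bad cells. Using part b) of the lemma,
$$\E(1-\chi(x_3))\ll h,\qquad\E(1-\chi(x_3))\,|\operatorname{Im}(f'/f)|\ll Nh.$$
Now multiply \eqref{eq:arg} by $\chi(x_3)$ and take expectations. Since $\E v_3=0$,
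$$n_-=\frac N2-\frac N2\,\E\Phi(v,x)+O(Nh),\qquad\Phi(v,y):=\chi(y_3)\frac{v_1y_1+v_2y_2}{1+y_3}.$$
At distance $\delta$ from the south pole of $S^2$, the fraction is $O(\delta^{-1})$ and its gradient along the sphere is $O(\delta^{-2})$. The factor $\chi(y_3)$ vanishes unless $\delta\gg h$, and has gradient $O(h^{-1})$ along the sphere. So Lemma \ref{lem:indep} applies with $K\ll h^{-2}$.

The function $\Phi$ changes sign under $(y_1,y_2)\mapsto(-y_1,-y_2)$, so $\int\Phi(v,y)\,dy=0$. Therefore $\E\Phi(v,x)\ll h^{-2}N^{-1/69}=h$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Put $\kappa_k=2\E(v_1^2+v_2^2)^{1/2}$. By \eqref{eq:trunc}, these numbers converge to a limit $\kappa$, with $\kappa_k=\kappa+O(1/N)$. By \eqref{eq:v}, $1\le\kappa\le2/\sqrt3$.

Let $h=N^{-2/345}$, so that $h^{5/2}=N^{-1/69}$. We first count the critical points of $x_3$ at which $|x_3-\eta|\le h$. A cell containing such a point contains an interval of length $h/N$ on which
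\begin{equation}\label{eq:event}
|x_3-\eta|\le2h,\qquad|v_1x_2-v_2x_1|\le h.
\end{equation}
Fix $v$ with $v_1\ge1/4$. On the circle of height $y_3=t$ in $S^2$, the proportion of points with $|v_1y_2-v_2y_1|\le2h$ is $O(h/\sqrt{1-t^2})$. Integrating over $|t-\eta|\le3h$ gives a volume $O(h^{3/2})$.

Applying Lemma \ref{lem:indep} to a majorant with $K\ll1/h$, we see that \eqref{eq:event} has probability $\ll h^{3/2}+h^{-1}N^{-1/69}\ll h^{3/2}$. There are therefore $O(Nh^{1/2})$ such cells. By part a) of Lemma \ref{lem:cell}, they contain $O(Nh^{1/2})$ critical points.

Between consecutive critical points $x_3$ is strictly monotone. If neither endpoint of such an arc has its value in $[\eta-h,\eta+h]$, then the arc contributes equally to $\mathcal N_k(t)$ for all $t$ in this interval. Hence
\begin{equation}\label{eq:stable}
\mathcal N_k(t)=\mathcal N_k(\eta)+O(Nh^{1/2})\qquad\text{for }|t-\eta|\le h.
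\end{equation}

Let $\phi(t)=h^{-2}\max(0,h-|t-\eta|)$, which has integral $1$. Changing variables on each arc of monotonicity, as in the Kac-Rice formula, and then using Lemma \ref{lem:indep} with $K\ll h^{-2}$, we find
\begin{align*}
\int\phi(t)\mathcal N_k(t)\,dt&=2\pi N\,\E\,\phi(x_3)|v_1x_2-v_2x_1|\\
&=\kappa_kN\int_{-1}^1\phi(t)\sqrt{1-t^2}\,dt+O(Nh^{1/2}).
\end{align*}
Here we used that $|v_1y_2-v_2y_1|$ has mean $\frac2\pi(v_1^2+v_2^2)^{1/2}\sqrt{1-t^2}$ on the circle of height $t$. The last integral is $\sqrt{1-\eta^2}+O(h^{1/2})$, and \eqref{eq:stable} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mahler}]
Put $\Delta=(N|I|)^{-1/51}\le1$, and let $u$ be uniform on $[-1,1]$. The arc $I$ meets $O(N|I|)$ cells. By part c) of Lemma \ref{lem:cell} and by \eqref{eq:saff}, for $0<t\le2$,
$$\big|\Pb_I(|x_3-\eta|\le t)-\Pb(|u-\eta|\le t)\big|\ll\min(\Delta,t^c).$$
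Any random variable $\xi$ with values in $[0,2]$ satisfies $\E\log\xi=\log2-\int_0^2\Pb(\xi\le t)\,dt/t$. Therefore
$$\E_I\log|x_3-\eta|-\E\log|u-\eta|\ll\int_0^2\min(\Delta,t^c)\,\frac{dt}t\ll\Delta\log\frac2\Delta\ll(N|I|)^{-1/52}.\qedhere$$
\end{proof}

\section{A remark on the exponents}\label{sec:remark}

The image of an arc $I$ under $P_k/\sqrt{2N}$ is a curve of length at most $2\pi N|I|$, and the $r$-neighborhood of this curve has area $O(r(N|I|+r))$. When $r$ is a small multiple of $(1+N|I|)^{-1}$, this neighborhood cannot cover the disc $|z|\le1/2$. So the curve misses some disc $E\subseteq D$ of radius $r$, and for this $E$ the error in \eqref{eq:mont} is
$$\gg(1+N|I|)^{-2}.$$
Thus the values of $P_k/\sqrt{2N}$ on a sequence of arcs equidistribute in $D$ if and only if $N|I|\to\infty$, and their discrepancy lies between two fixed powers of $N|I|$. Since a curve of finite length has zero area, Theorem \ref{thm:tv} has no analogue for Montgomery's conjecture.

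We do not expect any of our exponents to be optimal. All of them derive from the number $25/24$ in Section \ref{sec:gap}, and it would be interesting to determine the best exponent in Theorem \ref{thm:U2}.

\end{document}
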